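# Learning Floquet topological phase diagrams from the micromotion of time-of-flight images

Claude

*Autonomous unpublished manuscript*

## Abstract

Unsupervised learning can locate topological transitions in time-of-flight images of a shaken optical lattice. The existing analysis first removes the Floquet micromotion, returns regions without their invariants, and has no guarantee of correctness. Here we prove that the micromotion determines the entire phase diagram. For every finite-range two-band Hamiltonian on the honeycomb lattice with coupled sublattices, the time dependence of one pixel under one elliptical drive fixes the traceless Bloch Hamiltonian up to a sublattice sign. The state at that pixel is unknown and can be any state that is not maximally mixed. The signed Chern numbers and both Floquet winding numbers follow for all drives, including drives that were never measured. From $M$ noisy images, least squares returns the correct invariants wherever the quasienergy gap exceeds order $M^{-1/2}$, and this rate is optimal. For nearest-neighbour tunnelling we also give a closed-form reconstruction from one principal component. The results are analytical and have not been tested on experimental data.

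## I. Introduction

Machine learning has become a common tool for extracting phases of matter from the images produced by quantum simulators [1,2]. A benchmark is the Haldane-like model [3] realised with ultracold fermions in a shaken honeycomb lattice. Rem et al. [4] learned its Chern numbers from labelled time-of-flight images. Käming et al. [5] then obtained its phase diagram without phase labels. They transformed all images to a common micromotion phase, found three regions by clustering and anomaly detection, and split the middle region using influence functions. This procedure does not compute the invariants of the regions, and its correctness was judged by comparison with a calibrated calculation.

Other unsupervised methods provide parts of what is missing. Manifold learning detects transitions in experimental data without assigning invariants [6,7]. Methods that separate topological classes take Hamiltonians or eigenstates as input [8,9]. In particular, the recent Floquet classifier of Wang et al. [10] needs the eigenstates at all momenta and times. Dedicated measurements can give the invariants. State tomography uses a quench and leaves a hemisphere ambiguity that must be resolved separately [11]. Linking numbers are measured with two quenches [12]. The Floquet winding numbers [13] can be obtained by following gap closings through a family of drives [14], or estimated from a real-space micromotion area [15]. Occupation snapshots have been predicted to reveal the magnitude of the Chern number, but not its sign [16].

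A further approach is to learn the Hamiltonian itself. Identifiability has been studied for static Hamiltonians with prepared initial states [17] and for systems with freely chosen controls [18]. Linear reconstruction methods use many measured observables and need a constraint matrix of sufficient rank [19,20]. Strong driving has also been used to retrieve band dispersions from high harmonics [21]. To our knowledge, no uniqueness theorem covers the situation of Ref. [5], where the drive is fixed, the state is unknown and each pixel measures one observable.

Here, we prove such a theorem, with no exceptional values of the frequency, amplitude or tunnelling parameters. It needs no labels, quench or band mapping. It also allows the band populations to be inverted, as happens after a ramp through a gap closing. The algebraic framework is that of differential modules [22], and we compare two models through a similarity transformation, as in Ref. [23]. The new ingredient is that the Bloch equation of a shaken honeycomb lattice is always irreducible. Its proof uses a highest-harmonic argument of the kind familiar from inverse problems for geodesic flows [24].

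Section II defines the model and the tools. Section III A explains why one micromotion phase is not enough, and Section III B proves the identification theorem. Section III C treats noise, and Section III D gives the closed-form reconstruction. Two algebraic proofs are placed in the appendices.

## II. Methods

### A. Lattice model and image formation

We consider non-interacting atoms in two bands of a honeycomb lattice and set $\hbar=1$. Let $\Lambda$ be the Bravais lattice, let $\ell_1,\ell_2,\ell_3$ be the bond vectors, and put $\ell=\ell_1$. The vectors that connect two sites form the lattice $\Gamma=\Lambda\cup(\Lambda+\ell)\cup(\Lambda-\ell)$.

We use the Bloch basis with the true site positions. We drop the scalar part of the Hamiltonian, which affects neither the images nor the Floquet eigenstates. The static Hamiltonian is then $\mathbf h(\kappa)\cdot\boldsymbol\sigma$, with

$$
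\mathbf h=(\operatorname{Re}g,\operatorname{Im}g,h),\qquad
g=\sum_{R\in\Lambda+\ell}g_Re^{iR\cdot\kappa},\qquad
h=\sum_{R\in\Lambda}h_Re^{iR\cdot\kappa}\in\mathbb R. \tag{1}
$$

Both sums are finite, and their coefficients are unknown. Choose a reciprocal lattice vector $b$ with $e^{ib\cdot\ell}=e^{2\pi i/3}$. If $Z$ is the rotation by $120^\circ$ about the $z$ axis, every such Hamiltonian satisfies

$$
\mathbf h(\kappa+b)=Z\,\mathbf h(\kappa). \tag{2}
$$

Shaking replaces $\kappa$ by $k-q(t)$, where $k$ is the conserved quasimomentum and $q$ is the atomic mass times the lattice velocity [25]. The drive is known and has period $T=2\pi/\Omega$. We assume, for some $m_0\ge1$, that

$$
q(t)=\sum_{|m|\le m_0}q_me^{im\Omega t},\qquad
q_{m_0}\cdot R\ne0\quad\text{for all }R\in\Gamma\setminus\{0\}. \tag{3}
$$

Every non-degenerate ellipse satisfies this condition. So does the linear shaking of Refs. [4,5]. It is directed at $45^\circ$ to a lattice axis, whereas the slopes of vectors in $\Gamma$ belong to $\sqrt3\,\mathbb Q\cup\{\infty\}$. Hence (3) holds throughout the phase diagram of Ref. [5].

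Write the one-body density matrix at $k$ as $(N+s\cdot\boldsymbol\sigma)/2$. Then $N>0$ is constant, and $\dot s=As$, where $Av=2\mathbf h(k-q(t))\times v$. With $\psi=s_x+is_y$, this reads

$$
\dot\psi=2i(h\psi-gs_z),\qquad \dot s_z=2\operatorname{Im}(\bar g\psi). \tag{4}
$$

In a stationary state, $s$ is the Bloch vector of a Floquet band multiplied by the population difference. We do not assume stationarity.

We use the standard imaging formula for equal orbitals on the two sublattices [11,12]. The Wannier envelope $f$ moves with the lattice, so the density at pixel $k$ is

$$
I(t)=f(k-q(t))\,[N+s_x(t)]=e^{p(t)}[N+s_x(t)]. \tag{5}
$$

We allow $\ln f$ to be an unknown polynomial, which includes a Gaussian of unknown centre and widths. Then $p$ is a real trigonometric polynomial in $\Omega t$. We absorb its mean into $N$ and $s$, so that $p$ has mean zero. A calibrated envelope of any shape can instead be divided out.

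Equations (4) and (5) are invariant under $(g,s_z)\mapsto(-g,-s_z)$. We call the transformed model the *twin*. Its Hamiltonian is the original one conjugated by $\sigma_z$.

### B. Invariants and algebraic tools

Let $e^{\pm i\vartheta(k)}$, with $0\le\vartheta\le\pi$, be the eigenvalues of the one-period propagator. Half of the smaller direct quasienergy gap is

$$
\gamma=T^{-1}\min_k\,\min\{\vartheta(k),\,\pi-\vartheta(k)\}. \tag{6}
$$

For $\gamma>0$, the two gaps have winding numbers $W_0$ and $W_\pi$, and the two bands have Chern numbers $\pm(W_0-W_\pi)$ [13]. We write $C$ for the Chern number of the band with negative quasienergy. These integers are constant under deformations that keep $\gamma>0$. They are also unchanged by conjugation with $\sigma_z$, so a model and its twin have the same phase diagram.

To describe the micromotion, treat $\kappa$ and $t$ as independent variables and put $w=e^{i\Omega t}$. Let $\mathcal A$ be the ring of finite complex linear combinations of the monomials $e^{iR\cdot\kappa}w^j$, with $R\in\Gamma$ and $j\in\mathbb Z$. Let $K$ be the field of ratios of real-valued elements of $\mathcal A$. Define

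$$
D=\partial_t-\dot q(t)\cdot\partial_\kappa,\qquad \nabla=D-A. \tag{7}
$$

Along an orbit $\kappa=k-q(t)$, the operator $D$ is the total time derivative. We call a $K$-vector space of functions of $t$ *closed* if it is invariant under $d/dt$.

**Lemma 1.** *Assume (3) and $g\not\equiv0$, and fix $k$.*

(a) *An element of $K$ that vanishes along the orbit on a time interval is zero. Thus $K$ can be regarded as a field of meromorphic functions of $t$.*

(b) *The only $\nabla$-invariant subspaces of $K^3$ are $0$ and $K^3$. In particular, $\nabla X=0$ implies $X=0$.*

(c) *Let $s\ne0$ solve (4), and let $p$ be a real trigonometric polynomial in $\Omega t$. Then $e^ps_x,e^ps_y,e^ps_z$ are linearly independent over $K$. Their span is closed and has no closed subspace other than $0$ and itself.*

(d) *If $G\in K^{3\times3}$ satisfies $DG=[A,G]$, then $G$ is a constant real multiple of the identity.*

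The proof is in Appendix A.

## III. Results

### A. Images at a single micromotion phase

Without an assumption on the populations, the first Brillouin zone at one micromotion phase carries no information about the Hamiltonian.

**Proposition 1.** *Fix a micromotion phase and finitely many pixels, no two of which differ by a reciprocal lattice vector. Prescribe any values $0<I/f<2$ on them. Every Hamiltonian has a stationary state, with $s\ne0$ at each pixel, that reproduces these values.*

*Proof.* At each pixel, choose a short vector $s$ along the rotation axis of the one-period evolution, and set $N=I/f-s_x$. The occupations $(N\pm|s|)/2$ then lie in $(0,1)$. ∎

The shaking is also essential. The ground states of the gapped static Hamiltonians $(g,h)$ and $(g,-h)$ have identical images and opposite Chern numbers. This is the hemisphere ambiguity of Ref. [11]. We now show that the time dependence removes both obstacles.

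### B. Identification from a single pixel

**Theorem 1.** *Fix a pixel $k$ and a drive satisfying (3). Consider two models $(h,g,N,s,p)$ and $(h',g',N',s',p')$, with $g\not\equiv0$ and $s\ne0$. Their tunnelling ranges and the degrees of $p,p'$ are arbitrary. If their signals (5) agree on some time interval, then the second model is the first or its twin.*

*Consequently, the signal determines $C$, $W_0$ and $W_\pi$ for every drive for which they are defined.*

*Proof.* **Step 1: separating the envelope.** The signals are analytic, so they agree at all times. With $F=e^{p-p'}$, we have

$$
Fs_x-s'_x=N'-NF. \tag{8}
$$

Let $V$ be the $K$-span of the components of $Fs$, and let $W=K+KF$. Both spaces are closed, and $\dim W\le2$. By Lemma 1(c), $V$ has dimension three and no proper non-zero closed subspace. In particular, $V\cap W=0$.

Suppose that $g'\equiv0$ or $s'=0$. Then $s'_x$ and $s'_y$ span a closed space $V''$ of dimension at most two. By (8), $V$ has a non-zero intersection with $V''+W$ and is therefore contained in it. Thus $V$ embeds in $(V''+W)/W$, whose dimension is at most two. This is impossible.

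Lemma 1(c) therefore also applies to the span $V'$ of the components of $s'$. The closed space $(V+V')\cap W$ has dimension at most two and meets $V$ only in zero. It embeds as a closed subspace of $(V+V')/V$, which is either zero or isomorphic to $V'$. Hence $(V+V')\cap W=0$.

Both sides of (8) lie in this intersection and so vanish. In particular, $F=N'/N$ is constant. Since $p$ and $p'$ have mean zero, we obtain

$$
p=p',\qquad N=N',\qquad s_x=s'_x,\qquad V=V'.
$$

**Step 2: comparing the Bloch vectors.** Since $V=V'$, we can write $s'=Gs$ with an invertible $G\in K^{3\times3}$ whose first row is $(1,0,0)$. Differentiating and using the independence of the components of $s$ gives

$$
DG=A'G-GA. \tag{9}
$$

The matrices $A$ and $A'$ are antisymmetric, so $D(G^{\mathsf T}G)=[A,G^{\mathsf T}G]$. By Lemma 1(d), $G^{\mathsf T}G$ is a constant scalar, and $GG^{\mathsf T}$ is the same scalar. The first row shows that this scalar is one. Thus $G$ is orthogonal, $\det G=\pm1$ is constant, and $Ge_x=e_x$.

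**Step 3: using the honeycomb geometry.** By (2), the matrix $G_b=Z^{-1}G(\kappa+b,t)Z$ also solves (9). Lemma 1(d), applied to $G^{-1}G_b$, gives $G_b=cG$ for a real constant $c$. Taking determinants gives $c^3=1$. Hence

$$
G(\kappa+b,t)=Z\,G(\kappa,t)\,Z^{-1}.
$$

The identity $Ge_x=e_x$ holds in $K$, so it also holds at $\kappa+b$. It follows that $G$ fixes $Z^{-1}e_x$ as well as $e_x$. These vectors span the $xy$ plane, so $G=\operatorname{diag}(1,1,\pm1)$.

Equation (9) now becomes $A'=GAG^{-1}$. The upper sign gives the original model and the lower sign gives its twin. ∎

The twin exchanges the populations of the two bands. To decide which band is more populated, it suffices to know the sign of one tunnelling amplitude. The phase diagram does not require even this information.

Finitely many hold times suffice within a finite-dimensional family. Sontag [26] proved that, in a real-analytic family with $r$ real parameters, $2r+1$ generic experiments separate all parameter pairs that can be separated at all. For example, take an unknown offset, one nearest-neighbour amplitude, one next-nearest-neighbour amplitude and a calibrated envelope. With the four state parameters we have $r=7$, so one pixel of 15 noise-free images determines the phase diagram.

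### C. The phase diagram from noisy images

Fix a maximal tunnelling range and a maximal degree for $p$. Select $P\ge1$ *traces*, each consisting of a pixel and a drive satisfying (3). The parameter vector $x$ contains the common Hamiltonian coefficients and separate values of $N$, $s(0)$ and $p$ for each trace.

Let $\mathcal X$ be a compact set of parameter vectors with all $N>0$. Let $\mathcal X_0\subset\mathcal X$ be a compact set on which $g\not\equiv0$ and $s\ne0$ in every trace. Each trace is sampled at $L$ equally spaced times in one period. We write $\|\cdot\|_L$ for the root mean square over these $PL$ values. Given data $Y$, the estimator is

$$
\hat x\in\operatorname*{arg\,min}_{x\in\mathcal X}\|I_x-Y\|_L. \tag{10}
$$

It uses no phase labels and no calibration of the Hamiltonian.

**Theorem 2.** *There are constants $L_0$ and $B$, depending only on $\mathcal X$, $\mathcal X_0$ and the traces, such that the following holds for all $L\ge L_0$ and every true parameter $y\in\mathcal X_0$.*

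(a) *If $\|Y-I_y\|_L\le\varepsilon$, then, up to the twin,*

$$
\sup_\kappa|\hat{\mathbf h}(\kappa)-\mathbf h(\kappa)|\le B\varepsilon .
$$

*The estimate gives the correct $C$, $W_0$ and $W_\pi$ simultaneously for all continuous periodic drives with $\gamma>B\varepsilon$.*

(b) *Suppose that $M$ independent images per measured drive are divided equally among the $L$ times and averaged. Let each pixel have bias at most $\varepsilon_0$ and centred $\sigma$-sub-Gaussian noise. Pixels in the same image may be correlated. Then, with probability at least $1-\alpha$, part (a) applies with*

$$
\varepsilon=\varepsilon_0+\sigma\sqrt{\frac{2L\ln(2PL/\alpha)}{M}}. \tag{11}
$$

*Proof.* Let $\tilde y$ be the twin of $y$, and put $d(x,y)=\min\{|x-y|,|x-\tilde y|\}$. We first show that there are $c>0$ and $L_0$ such that

$$
\|I_x-I_y\|_L\ge c\,d(x,y)\qquad(x\in\mathcal X,\ y\in\mathcal X_0,\ L\ge L_0). \tag{12}
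$$

Otherwise there are $L_n\to\infty$ and parameters $x_n,y_n$ with $\|I_{x_n}-I_{y_n}\|_{L_n}<d(x_n,y_n)/n$. Pass to a subsequence with $x_n\to x$ and $y_n\to y$. The Riemann sums converge, so $I_x=I_y$ on a full period in every trace. Theorem 1 gives $x\in\{y,\tilde y\}$. The alternative is the same in all traces, because they share $g\not\equiv0$. Replacing $y_n$ by its twin if necessary, we may assume $x=y$.

Along a further subsequence, $(x_n-y_n)/|x_n-y_n|$ tends to a unit vector. The signal is smooth in the parameters and in time. Therefore $(I_{x_n}-I_{y_n})/|x_n-y_n|$ converges uniformly in time to the derivative of the signal along this vector. That derivative must vanish, since $d(x_n,y_n)\le|x_n-y_n|$. Lemma 2 in Appendix B excludes this, which proves (12).

By (10), $\|I_{\hat x}-I_y\|_L\le2\varepsilon$, and so $d(\hat x,y)\le2\varepsilon/c$. The Hamiltonian depends linearly on finitely many coefficients. This gives the bound on $\hat{\mathbf h}-\mathbf h$.

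Now fix any drive, and identify $SU(2)$ with the unit three-sphere. Then $\vartheta$ is the distance of the one-period propagator from the identity. For two propagators $U$ and $U'$, the product $U^\dagger U'$ moves with speed $|\mathbf h-\mathbf h'|$. Hence

$$
|\vartheta-\vartheta'|\le T\sup_\kappa|\mathbf h-\mathbf h'|.
$$

If $\gamma>B\varepsilon$, both gaps stay open along the linear interpolation from $\mathbf h$ to $\hat{\mathbf h}$. The invariants agree, which proves (a).

For (b), the noise in each average exceeds $\tau$ in modulus with probability at most $2e^{-M\tau^2/(2L\sigma^2)}$. A union bound over the $PL$ averages gives (11). ∎

For fixed $L$ and no bias, a number of images of order $\sigma^2\gamma^{-2}\ln(1/\alpha)$ therefore suffices. This number does not depend on how many points of the phase diagram are classified. At a transition where the gap opens linearly, it cannot be improved.

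**Proposition 2.** *Let $y(\theta)$ be a smooth curve in $\mathcal X_0$. Suppose that, for some drive, the invariants differ for $\theta>0$ and $\theta<0$, and that $\gamma\ge c_1|\theta|$. Let the pixel noise be independent and Gaussian with variance $\sigma^2$, and let the sampling times lie within one period.*

*For small $\gamma_0$, any method that is correct with probability at least $1-\alpha$ whenever $\gamma\ge\gamma_0$ needs*

$$
M\ge c_2\,\sigma^2\gamma_0^{-2}\ln\frac1{4\alpha},
$$

*where $c_2>0$ is independent of $\sigma$, $\gamma_0$ and $\alpha$.*

*Proof.* Take $\theta=\pm\gamma_0/c_1$. By smoothness, the two signals differ by at most $c_3\gamma_0$. The relative entropy of the two data distributions is thus at most $\mathcal D=PMc_3^2\gamma_0^2/(2\sigma^2)$. By the Bretagnolle–Huber inequality [27], every test errs with probability at least $e^{-\mathcal D}/4$ under one of the two hypotheses. Requiring this to be at most $\alpha$ gives the claim. ∎

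### D. Reconstruction by principal component analysis

The minimisation (10) is not convex. Linear algebra can replace it when the tunnelling between the sublattices connects nearest neighbours and the images extend beyond the first Brillouin zone.

Such images give $\psi$ directly. For a reciprocal lattice vector $\beta$, the density is

$$
I(k+\beta,t)=f(k+\beta-q)\,[N+\operatorname{Re}(e^{i\beta\cdot\ell}\psi)].
$$

For a calibrated envelope, three pixels with distinct values of $e^{i\beta\cdot\ell}$ determine $\psi$. If the whole image is recorded, the envelope cancels exactly, whatever its shape. Indeed, orthogonality of the Wannier functions gives $\int f(\kappa)e^{iR\cdot\kappa}d^2\kappa=0$ for $R\in\Gamma\setminus\{0\}$. By Poisson summation, $\sum_\beta f(\kappa+\beta)$ is constant, while the same sum weighted by $e^{-i\beta\cdot\ell}$ or $e^{-2i\beta\cdot\ell}$ vanishes. Hence

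$$
\sum_\beta e^{-i\beta\cdot\ell}I(k+\beta,t)=\text{const}\times\psi(t). \tag{13}
$$

Choose a finite set $S\subset\Lambda+\ell$ that contains every sum of a bond vector and a wave vector $R$ allowed in $h$. For trial coefficients $a_j$ and $u_R$, define along the orbit

$$
a=\sum_{j=1}^3a_je^{i\ell_j\cdot\kappa},\qquad
u=\sum_{R\in S}u_Re^{iR\cdot\kappa},\qquad
r(t)=\operatorname{Re}(\bar a\dot\psi)+\operatorname{Im}(\bar u\psi).
$$

The residual $r$ is a real-linear combination of features computed from the images. The quadratic form $\int_0^Tr^2dt$ is given by the second-moment matrix of those features. Reading a Hamiltonian from the kernel of such a matrix follows Ref. [19]. In our setting the required rank can be proved.

**Theorem 3.** *Let $g=\sum_{j=1}^3g_je^{i\ell_j\cdot\kappa}$, with arbitrary non-zero complex $g_j$. Assume (3) and $s\ne0$. The kernel of $\int_0^Tr^2dt$ is one-dimensional and is spanned by $(a,u)=(g,2hg)$.*

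*For any non-zero vector in the kernel, $h=u/(2a)$ and $g=a/\lambda$, where the real constant $\lambda$ is fixed up to sign by*

$$
\frac{d}{dt}\,\frac{\operatorname{Im}(\bar a\dot\psi)-2h\operatorname{Re}(\bar a\psi)}{|a|^2}
=-\frac4{\lambda^2}\operatorname{Im}(\bar a\psi). \tag{14}
$$

*Proof.* Substituting (4) gives

$$
r=\operatorname{Im}[(\bar u-2h\bar a)\psi]+2s_z\operatorname{Im}(\bar ag).
$$

By Lemma 1(c), $r$ vanishes if and only if $u=2ha$ and $\bar ag=a\bar g$.

The six vectors $\ell_j-\ell_i$ with $i\ne j$ are distinct. Comparing their coefficients gives $\overline{a_i/g_i}=a_j/g_j$ for all $i\ne j$. With three indices, this forces all the ratios to equal one real number $\lambda$. Conversely, $a=\lambda g$ and $u=2ha$ give $r=0$.

By (4), the fraction on the left of (14) equals $-2s_z/\lambda$. Its derivative is $-4\lambda^{-2}\operatorname{Im}(\bar a\psi)$. This function is not identically zero, again by Lemma 1(c), so (14) determines $\lambda^2$. ∎

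The principal component analysis in Ref. [5] gave no rule for selecting a component. For the features above, the relevant component is always the last one.

The kernel can be found without differentiating the data. Integrate $r$ against smooth test functions that vanish at the endpoints, and integrate by parts. Finitely many test functions preserve the kernel, because the residuals form a finite-dimensional space. This gives a matrix $\mathsf F$ that is linear in $\psi$. Rows from different pixels and drives can be stacked.

Suppose that the measured matrix satisfies $\|\hat{\mathsf F}-\mathsf F\|\le\eta$. Let $\hat z$ be its last right singular vector and $\hat\sigma_2>0$ its second smallest singular value. For the true unit kernel vector $z$, we have $\hat\sigma_2\sin\angle(\hat z,z)\le|\hat{\mathsf F}z|\le\eta$. The angular error thus obeys

$$
\sin\angle(\hat z,z)\le\eta/\hat\sigma_2,
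$$

where $\hat\sigma_2$ is computed from the data.

## IV. Conclusion

We have shown that the micromotion of a shaken honeycomb lattice determines its topological phase diagram without labels. Compared with Ref. [5], the result gives the integer invariants with their signs, includes the anomalous Floquet winding numbers, and extends to unmeasured drives. It holds for unknown populations and comes with an optimal statistical rate. Compared with Ref. [10], its input is a measured density instead of the Floquet eigenstates.

These guarantees hold within the model of Section II A. They require known hold times and densities that have not been rescaled image by image. The trap, higher bands, unequal orbitals and finite resolution enter only through the bias $\varepsilon_0$. The methods of Ref. [5] need no such model and were demonstrated on real data, whereas ours have not been.

The constants $B$ and $L_0$ are not explicit. They may be large for a single pixel, a weak drive or a long tunnelling range. An application should therefore pool many pixels and check the conditioning through $\hat\sigma_2$. Testing this on the published images, and extending the theorem to more bands and to interacting atoms, remain open.

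## Appendix A: Irreducibility of the Bloch equation

We prove Lemma 1. The ring $\mathcal A$ is a Laurent polynomial ring in three variables. It has unique factorisation, and its units are the non-zero multiples of monomials. By *degree* we mean the highest power of $w$.

**Step 1: $\mathcal A$ has no $D$-invariant ideals other than $0$ and $\mathcal A$.** In a non-zero invariant ideal, choose a non-zero element $Q=\sum_RQ_R(w)e^{iR\cdot\kappa}$ with the fewest vectors $R$. After multiplying by a unit, we may assume $Q_0\ne0$.

The element $Q_0DQ-\dot Q_0Q$ belongs to the ideal and has no $R=0$ term. By minimality it vanishes, so

$$
Q_0\dot Q_R-\dot Q_0Q_R=i(R\cdot\dot q)\,Q_0Q_R .
$$

If $R\ne0$ and $Q_R\ne0$, the right side has degree $\deg Q_0+\deg Q_R+m_0$, by (3). The left side has degree at most $\deg Q_0+\deg Q_R$. This is impossible, so $Q=Q_0(w)$. Applying suitable operators $D-ij\Omega$ removes all but one of its terms. The ideal therefore contains a unit.

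The elements of $\mathcal A$ that vanish along the orbit on a given interval form an invariant ideal that does not contain $1$. This proves (a). It also shows that $Dv=0$, for $v\in K$, implies that $v$ is constant.

**Step 2: the Bloch equation has no finite Fourier solution.** We claim that $DX=AX$ has no non-zero solution that is a finite sum of vector multiples of $e^{iR\cdot\kappa}e^{ij\Omega t}$, with $R\in\frac12\Gamma$ and $j\in\frac12\mathbb Z$. With $X_\pm=X_x\pm iX_y$, the equation reads

$$
\begin{aligned}
DX_+&=2i(hX_+-gX_z),\\
DX_-&=-2i(hX_--\bar gX_z),\\
DX_z&=-i(\bar gX_+-gX_-).
\end{aligned} \tag{A1}
$$

For a fixed $\rho$, retain only the terms of $X_+$, $X_z$ and $X_-$ with $R$ in $\rho+\ell+\Lambda$, $\rho+\Lambda$ and $\rho-\ell+\Lambda$, respectively. By (1), the result again solves (A1). We may therefore assume that $X\ne0$ has this form. The three cosets are distinct, so at most one component can contain $R=0$.

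Let $X^{(n)}(\kappa)w^n$ be the part of $X$ with the highest power of $w$. The coefficient of $w^{n+m_0}$ in (A1) gives $q_{m_0}\cdot\partial_\kappa X^{(n)}=0$. By (3), $X^{(n)}$ is independent of $\kappa$. It therefore has just one non-zero component, the one whose coset contains $R=0$.

Take the coefficient of $w^n$ with $R=0$ in the equation for that component. The gradient terms do not contribute. We obtain

$$
n\Omega=2h_0,\qquad n\Omega=0,\qquad\text{or}\qquad n\Omega=-2h_0
$$

for the components $+$, $z$ and $-$, respectively. Here $h_0$ is the $R=0$ coefficient in (1).

Since $q_{-m_0}=\bar q_{m_0}$, the same argument applies to the lowest power of $w$. It gives the same component and hence the same exponent. Thus $X$ is $w^n$ times a constant vector with one non-zero component. The other equations in (A1) then force $g\equiv0$, a contradiction.

**Step 3: proof of (b).** Since $A$ is antisymmetric,

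$$
D(X\cdot X')=\nabla X\cdot X'+X\cdot\nabla X'.
$$

The orthogonal complement of an invariant plane is therefore an invariant line. It suffices to exclude such a line.

Choose a generator $X\in\mathcal A^3$ of its complexification whose components have no common factor. Then $\nabla X=\mu X$, and the absence of a common factor forces $\mu\in\mathcal A$. The element $Q=X\cdot X$ is non-zero, because $X$ is a scalar multiple of a non-zero real vector. It satisfies $DQ=2\mu Q$ and so generates an invariant ideal.

By Step 1, $Q$ is a multiple of a monomial. Then $Q^{-1/2}X$ is a finite sum with half-integer frequencies and satisfies $\nabla(Q^{-1/2}X)=0$. This contradicts Step 2.

**Step 4: proof of (c) and (d).** For $X\in K^3$,

$$
\frac d{dt}\,(e^pX\cdot s)=e^p(\nabla X+\dot pX)\cdot s,\qquad \dot p\in K.
$$

The kernel of $X\mapsto e^pX\cdot s$ is thus $\nabla$-invariant. It is not all of $K^3$, since $s\ne0$, so it is zero. The same identity matches closed subspaces of the image with invariant subspaces of $K^3$. This proves (c).

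If $DG=[A,G]$, then $D\operatorname{tr}G^n=0$ for all $n$. The characteristic polynomial of $G$ is a real cubic with constant coefficients, and so has a real root $\lambda$. Since $G$ commutes with $\nabla$, the non-zero kernel of $G-\lambda$ is invariant. Part (b) gives $G=\lambda$, proving (d). ∎

## Appendix B: Identification to first order

**Lemma 2.** *Assume (3), $g\not\equiv0$ and $s\ne0$. If a variation $(\delta\mathbf h,\delta N,\delta s(0),\delta p)$ within the model class leaves (5) unchanged to first order on an interval, then the variation is zero.*

*Proof.* The variation satisfies

$$
\delta\dot s=A\,\delta s+\delta A\,s,\qquad
\delta p\,(N+s_x)+\delta N+\delta s_x=0. \tag{B1}
$$

By Lemma 1(c), the functions $1,s_x,s_y,s_z$ are independent over $K$, since $K\cdot1$ is a closed space of dimension one. Let $E$ be their span. We have

$$
\frac d{dt}(X\cdot\delta s)=\nabla X\cdot\delta s+X\cdot\delta A\,s .
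$$

The subspace $\{X\in K^3:X\cdot\delta s\in E\}$ is therefore $\nabla$-invariant. It contains $e_x$ by (B1), so it equals $K^3$. Hence $\delta s=Gs+v$, with $G\in K^{3\times3}$ and $v\in K^3$.

The first equation in (B1) gives $\nabla v=0$, so $v=0$. It also gives

$$
DG-[A,G]=\delta A. \tag{B2}
$$

The second equation gives $N\delta p+\delta N=0$ and shows that the first row of $G$ is $(-\delta p,0,0)$. As $\delta p$ has mean zero, we conclude that $\delta p=\delta N=0$ and that this row vanishes.

Adding (B2) to its transpose shows that $G+G^{\mathsf T}$ satisfies the hypothesis of Lemma 1(d). Its $xx$ entry is zero, so $G$ is antisymmetric. Its first row is zero, so $G$ acts as the cross product with $X=\phi e_x$ for some $\phi\in K$. Equation (B2) becomes $\nabla X=2\delta\mathbf h$.

Both $\mathbf h$ and $\delta\mathbf h$ obey (2). Hence $Z^{-1}X(\kappa+b,t)$ solves the same equation, and it equals $X$ by Lemma 1(b). The vectors $Z^{-1}e_x$ and $e_x$ are independent, so $\phi=0$. Therefore $\delta s=0$ and $\delta\mathbf h=0$. ∎
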